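\documentclass{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem*{datta}{Theorem (Datta)}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{define}{Definition}

\newcommand{\add}{\mathbb{G}_a}
\newcommand{\dis}{\mathbb{Q}_p/\mathbb{Z}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\NN}{\mathsf{N}}
\newcommand{\wt}{\widetilde}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\card}{Card}
\DeclareMathOperator{\Nm}{Nm}

\title{Existence and uniqueness of skew-symmetric biextensions with a prescribed metric group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
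A skew-symmetric biextension of a perfect connected commutative unipotent group $G$ gives rise to a metric group $A$. S.~Datta, proving a conjecture of V.~Drinfeld, computed the Witt class of $A$. We determine the possible isomorphism classes: for every $G$, we give a necessary and sufficient condition for a metric group to come from a nondegenerate skew-symmetric biextension of $G$. If $G$ may vary in its isogeny class, the only obstruction besides Datta's comes from the exponent of $G$. We also classify the nondegenerate skew-symmetric biextensions themselves. On a product of Witt vector groups in which no factor appears exactly once, the abelian group $A$ is a complete invariant.
\end{abstract}

\section*{Introduction}

The results of this article (cf. thms.~\ref{isogeny}--\ref{classification}, sec.~2.2) concern a construction from the theory of character sheaves on unipotent groups (cf. \cite{BD}, \cite{Boy}). A Heisenberg idempotent on a connected unipotent group determines a perfect connected commutative unipotent group $G$ and a skew-symmetric isogeny $f$ from $G$ to its Serre dual. The kernel $A$ of $f$ carries a nondegenerate quadratic form $q$, and the modular category of the idempotent is the one defined by the metric group $(A,q)$ (cf. \cite{Des1}).

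Drinfeld conjectured, and Datta proved in \cite{Da}, that the Witt class of $(A,q)$ is zero when $\dim G$ is even and is the class of the norm form of $\F_{p^2}$ when $\dim G$ is odd. Deshpande used this in \cite{Des2} to characterize all modular categories attached to unipotent groups. His theorem lets both the (noncommutative) group and the idempotent vary, so it does not say which metric groups come from biextensions of a given $G$. As far as we know, Datta's theorem has remained the most precise result on that question. We prove the following:

\begin{enumerate}
\item \emph{A converse.} Let $G$ have exponent $p^n$. A metric group $(A,q)$ comes from a skew-symmetric isogeny on some group isogenous to $G$ if and only if it has the Witt class prescribed by Datta's theorem and $p^nq=0$ (thm.~\ref{isogeny}).

\item \emph{The answer for each $G$.} We determine exactly which metric groups come from skew-symmetric isogenies on $G$ itself (thm.~\ref{main}). For instance, if $G=\prod_j W_j^{m_j}$ is a product of Witt vector groups, then $A$ is an orthogonal sum of planes over the rings $\Z/p^j$ with $m_j>0$. The part over $\Z/p^j$ is a sum of hyperbolic planes and, exactly when $m_j$ is odd, one norm form. Thus the single sign of \cite{Da} splits into one sign for each $j$.

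\item \emph{A classification.} We classify all pairs $(G,f)$ up to isomorphism (thm.~\ref{classification}). If $G$ is isogenous to $\prod_j W_j^{m_j}$ and no $m_j$ equals $1$, the pair is determined by a finite metric group together with an isotropic subgroup. Each $j$ with $m_j=1$ contributes in addition one additive polynomial.
\end{enumerate}

There is no restriction on $p$. Datta's theorem also allows $f$ to be degenerate. Our results then apply to the induced isogeny on $G/(\ker f)^0$. We list the metric groups of all skew-symmetric biextensions of a fixed $G$, degenerate ones included, only under a size assumption on $G$ (cor.~\ref{degenerate}).\\

The proofs are guided by the theory of even lattices. If $(G,f)$ is viewed as a lattice with discriminant form $(A,q)$, then Datta's theorem corresponds to Milgram's formula, and our results correspond to Nikulin's existence and uniqueness theorems \cite{Nik}. We borrow two standard tools from that theory: successive approximation and Eichler's transformations \cite{Eic}. The first reduces products of Witt vector groups to vector groups, and the second settles vector groups. An arbitrary $G$ is then treated by showing that $(G,f)$ has an essentially unique minimal cover by a product of Witt vector groups. Datta's theorem is used, not reproved.\\

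Section 1 collects facts on unipotent groups. Section 2 recalls what we need from \cite{Da} and states the results. Section 3 proves two lifting results, section 4 treats vector groups, section 5 studies covers, and section 6 finishes the proofs. Appendix A constructs additive polynomials with prescribed zeros, and Appendix B contains the facts on finite quadratic forms that we use.\\

\emph{Notation}. Throughout, $k$ is an algebraically closed field of characteristic $p>0$. Unless it is called abstract, a \emph{group} is the perfectization of a commutative unipotent algebraic group over $k$. These groups form an abelian category containing the finite abelian $p$-groups, and exactness can be tested on $k$-points. Subgroups are closed, elements are $k$-points, and $G[p^j]$ is the kernel of $p^j$. We write $W_n$ for the perfectized group of Witt vectors of length $n$, and $\add=W_1$.

\section{Unipotent Groups}

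\subsection{Standard facts.}

i) A connected group killed by $p$ is isomorphic to some $\add^m$. Every connected group $G$ is the target of an isogeny from a product $\prod_j W_j^{m_j}$, and the sequence $\m=(m_j)_{j\ge1}$ depends only on the isogeny class of $G$ (cf. \cite{Ser}, ch.~VII, \S2). We call $\m$ the \emph{type} of $G$. One has $\dim G=\sum jm_j$. If $n$ is the largest index with $m_n\neq0$, then $G$ has exponent $p^n$.

ii) $W_n$ is injective among the groups killed by $p^n$. This follows from Dieudonn\'e theory (cf. \cite{DG}, ch.~V, \S1.4). Indeed, the functor $G\mapsto\varinjlim\Hom(G,W_i)$ is exact, and $\Hom(G,W_n)$ is the kernel of $V^n$ on this module. As $G$ is perfect, $F$ acts invertibly, so this is also the kernel of $p^n$.

iii) Serre duality $G\mapsto G^*$ is an exact involutive contravariant functor on connected groups, and $G^*$ has the same type as $G$. The dual of an isogeny is an isogeny whose kernel has the same order (cf. \cite{Da}, sec.~1.1 and Lemma~3).

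iv) We identify $\add^*$ with $\add$ as in \cite{Da}, secs.~1.2 and 4.1. The ring $R=\End(\add)$ is $k\{\tau,\tau^{-1}\}$, with $\tau c=c^p\tau$, $\tau^*=\tau^{-1}$ and $c^*=c$ for $c\in k$. A nonzero element of $R$ with extreme exponents $a\le b$ is an isogeny with kernel of order $p^{b-a}$.

\subsection{Graded pieces.}

Let $X$ be a group, or an abstract abelian group killed by a power of $p$. For $j\ge1$ put
$$
\gr_jX=X[p^j]\big/\big(X[p^{j-1}]+pX[p^{j+1}]\big).
$$
This additive functor commutes with taking $k$-points. (For abstract groups it gives the Ulm invariants.) One has $\gr_jW_j=\add$ and $\gr_j(\Z/p^j)=\F_p$, and the other graded pieces of these groups vanish. Multiplication by $p^{j-1}$ identifies $\gr_jX$ with $(X[p]\cap p^{j-1}X)/(X[p]\cap p^jX)$, and hence embeds it in $X/p^jX$.

We call a homomorphism $u$ \emph{null} if $\gr_ju=0$ for all $j$. A subgroup $Y\subset X$ is \emph{pure} if $Y\cap p^jX=p^jY$ for all $j$. An abstract abelian group killed by $p^n$ is a direct sum of cyclic groups, and its pure subgroups are its direct summands (cf. \cite{Kap}, Theorems 6 and 7). In particular, if $Y$ is pure, then
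$$
0\to\gr_jY\to\gr_jX\to\gr_j(X/Y)\to0
$$
is exact.

\begin{lem}\label{abstract}
For abstract abelian groups killed by $p^n$, the following hold:

\emph{i)} An element of $X[p^j]$ with nonzero class in $\gr_jX$ generates a direct summand of order $p^j$.

\emph{ii)} A composite of $2n$ null homomorphisms is zero.

\emph{iii)} Every family of homomorphisms $\gr_jX\to\gr_jX'$ is induced by a homomorphism $X\to X'$.

\emph{iv)} If $\gr_ju$ is bijective for all $j$, then $u$ is bijective.
\end{lem}

\begin{proof}
Decompose all groups into cyclic ones. Then (iii) is clear. So is (i), since such an element has an invertible coordinate in some summand $\Z/p^j$.

For (ii), give a nonzero element of $\Z/p^a$ of $p$-adic valuation $v$ the weight $2v-a\in[-n,n-2]$. A matrix entry $\Z/p^a\to\Z/p^b$ of a null homomorphism is not an isomorphism. It therefore strictly raises the weight of every element that it does not kill, which proves (ii).

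For (iv), lift the inverses of the $\gr_ju$ to a homomorphism $u'$. Then $uu'-1$ and $u'u-1$ are null, hence nilpotent.
\end{proof}

Parts (ii) and (iv) apply to groups over $k$ as well, by taking $k$-points.

\subsection{Split groups.}

A group is \emph{split} if it is isomorphic to a product of groups $W_j$. If $G$ is split of type $\m$, then $\gr_jG\cong\add^{m_j}$.

\begin{lem}\label{extend}
Let $H$ be a pure subgroup of a group $G$, and let $G'$ be split. Let $d:H\to G'$ and $\gamma_j:\gr_jG\to\gr_jG'$ $(j\ge1)$ be homomorphisms such that $\gamma_j$ extends $\gr_jd$. Then $d$ extends to a homomorphism $g:G\to G'$ with $\gr_jg=\gamma_j$ for all $j$.
\end{lem}

\begin{proof}
We may assume $G'=W_n$, so that only $\gamma_n$ matters. Both $H/p^nH$ and $\gr_nG$ embed in $G/p^nG$. Their intersection is $\gr_nH$, because $H(k)$ is a direct summand of $G(k)$. The map $H/p^nH\to W_n$ induced by $d$ agrees on this intersection with
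$$
\gr_nG\xrightarrow{\gamma_n}\gr_nW_n\xrightarrow{p^{n-1}}W_n.
$$
We get a homomorphism on the sum of the two subgroups. It extends to $G/p^nG$ because $W_n$ is injective.
\end{proof}

\begin{lem}\label{split}
\emph{i)} $G$ is split if and only if all the $G[p^j]$ are connected.

\emph{ii)} The dual of a split group is split. In particular $W_n^*\cong W_n$.

\emph{iii)} Let $G$ be split and $X\subset G$ finite. Then $G/X$ is split if and only if $X$ is pure.
\end{lem}

\begin{proof}
i) The condition is clearly necessary. If it holds, each $\gr_jG$ is connected and killed by $p$, so is isomorphic to some $\add^{m_j}$. Lem.~\ref{extend} with $H=0$ gives a homomorphism $G\to\prod W_j^{m_j}$ which is bijective on graded pieces. It is an isomorphism by lem.~\ref{abstract}/(iv).

ii) If $G$ is split, the groups $G[p^j]$, $p^jG$ and $G/p^jG$ are connected. By exactness of duality, $G^*[p^j]=(G/p^jG)^*$, which is connected.

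iii) By dimension, the image of $G[p^j]$ in $(G/X)[p^j]$ is the neutral component. By the snake lemma, it is the whole group if and only if $X\cap p^jG=p^jX$.
\end{proof}

For split $G$, write $i:G[p^j]\to G$ for the inclusion and $\pi:G[p^j]\to\gr_jG$ for the projection. The kernel of $\pi$ is connected, so $\pi^*$ is injective.

\begin{lem}\label{dual}
For split $G$, the map $p^{j-1}i^*:G^*[p^j]\to G[p^j]^*$ induces an isomorphism of $\gr_j(G^*)$ onto $\pi^*\big((\gr_jG)^*\big)$.
\end{lem}

\begin{proof}
By additivity, assume $G=W_n$. If $n\ne j$, both groups vanish, and we must see that the map is zero. For $n<j$ this holds because $p^{j-1}G^*=0$. For $n>j$ it holds because $G^*[p^j]\subset pG^*$ and $p^j$ kills $G[p^j]^*$. If $n=j$, the map is multiplication by $p^{j-1}$ on $G^*\cong W_j$. Its kernel is $pG^*$ and its image is $G^*[p]=\pi^*((G/pG)^*)$.
\end{proof}

We use this natural isomorphism to identify $\gr_j(G^*)$ with $(\gr_jG)^*$. In particular, the dual of a null homomorphism of split groups is null. For $u:G\to G^*$ we write $u_j:\gr_jG\to(\gr_jG)^*$ for $\gr_ju$. It is characterized by
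\begin{equation}\label{graded}
\pi^*u_j\pi=p^{j-1}\,i^*ui,
\end{equation}
which shows that $(u^*)_j=(u_j)^*$.

\section{Biextensions}

\subsection{Skew-symmetric homomorphisms and their metric groups.}

Let $G$ be connected. Biextensions of $G\times G$ by $\dis$ correspond to homomorphisms $f:G\to G^*$. One calls $f$ \emph{skew-symmetric} if the biextension is trivial as a torsor on the diagonal. In that case there is a locally constant function $q_f:\ker f\to\dis$ which makes $\pi_0(\ker f)$ a metric group (cf. \cite{Da}, sec.~2.3). We need the following properties; the numbering is that of the arXiv version of \cite{Da}.

\begin{enumerate}
\item[(P1)] The skew-symmetric homomorphisms form a group. It contains every $w-w^*$, and its elements satisfy $f^*=-f$. For $G=\add$ it consists of the sums $\sum_{i>0}(c_i\tau^i-\tau^{-i}c_i)$ (Prop.~2, Cor.~2).

\item[(P2)] If $u:G'\to G$ is a homomorphism of connected groups, the \emph{pullback} $u^*fu$ is skew-symmetric, and $q_{u^*fu}(x)=q_f(ux)$ whenever $ux\in\ker f$ (Prop.~7). Also $q_{f+f'}=q_f+q_{f'}$ on $\ker f\cap\ker f'$, since the trivializations defining $q_f$ are compatible with sums of biextensions.

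\item[(P3)] Let $H\subset\ker f$ be a subgroup on which $q_f$ vanishes. Then $f$ is the pullback of a unique skew-symmetric homomorphism $\bar f$ on $G/H$ (Prop.~9). If $H$ is connected, the vanishing is automatic, and $f$ and $\bar f$ have the same metric group (Lemma~4). If $f$ is an isogeny, so is $\bar f$, and its metric group is $H^\perp/H$ (Prop.~10 and its proof).
\end{enumerate}

For $j\ge1$ define two metric groups, the hyperbolic plane and the norm form over $\Z/p^j$:
$$
\HH_j=\big((\Z/p^j)^2,\ p^{-j}xy\big),\qquad \NN_j=\big(W_j(\F_{p^2}),\ p^{-j}\Nm\big).
$$
The class $[\NN_1]$ has order $2$ in the Witt group.

\begin{datta}
For every skew-symmetric $f:G\to G^*$, the metric group $\pi_0(\ker f)$ has square order and Witt class $\dim f(G)\cdot[\NN_1]$.
\end{datta}

\begin{define}
A \emph{pair} $(G,f)$ is a connected group with a skew-symmetric \emph{isogeny} $f:G\to G^*$. Its metric group is $(\ker f,q_f)$. An isomorphism $(G,f)\to(G',f')$ is an isomorphism $g:G\to G'$ with $g^*f'g=f$. A metric group \emph{occurs on $G$} if it is isomorphic to the metric group of some pair $(G,f)$.
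\end{define}

By (P3), the metric group of any skew-symmetric $f$ occurs on $G/(\ker f)^0$, a group isogenous to $f(G)$.

\subsection{Statement of the results.}

All metric groups below are $p$-groups. We begin with the case where $G$ is given only up to isogeny.

\begin{thm}\label{isogeny}
Let $\m$ be a nonzero type, let $n$ be the largest index with $m_n\ne0$, and put $d=\sum jm_j$. A metric group $(A,q)$ occurs on some group of type $\m$ if and only if
$$
p^nq=0\qquad\text{and}\qquad[(A,q)]=d\,[\NN_1].
$$
\end{thm}

\emph{Remark}. It follows that $(A,q)$ occurs in dimension $d$ if and only if $p^dq=0$ and $[(A,q)]=d[\NN_1]$. Thus every metric group allowed by Datta's theorem occurs. If $q$ has order $p^n$, the least possible dimension is $n$ or $n+1$, according to the Witt class.

\begin{define}
A metric group is \emph{$\m$-standard} if it is isomorphic to
$$
\bigoplus_{j:\ m_j>0}\big(\NN_j^{\epsilon_j}\oplus\HH_j^{a_j}\big),
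$$
where $\epsilon_j\in\{0,1\}$ has the parity of $m_j$ and the $a_j\ge0$ are arbitrary.
\end{define}

If $(M,q)$ is $\m$-standard, then $p^{j-1}q$ induces a nondegenerate quadratic form on the $\F_p$-space $\gr_jM$ (cf. Appendix B).

Now let $G$ be any connected group, of type $\m$. Choose an isogeny $\wt G\to G$ with $\wt G$ split, and let $L$ be its kernel. Let $C$ be minimal among the finite pure subgroups of $\wt G$ containing $L$. Such subgroups exist because $\wt G(k)$ is a direct sum of finite cyclic groups.

\begin{thm}\label{main}
A metric group $(A,q)$ occurs on $G$ if and only if there is an $\m$-standard metric group $M$, containing the abelian group $C$ as a direct summand, such that:

\emph{a)} $L$ is isotropic in $M$, and $L^\perp/L\cong(A,q)$.

\emph{b)} For each $j$ with $m_j=1$, there is a skew-symmetric isogeny $s_j$ on $\gr_j\wt G\cong\add$ such that $\ker s_j$ contains $\gr_jC$, has the same order as $\gr_jM$, and induces the same quadratic form on $\gr_jC$ as $\gr_jM$ does.

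Condition \emph{(b)} holds automatically for those $j$ with $\dim_{\F_p}\gr_jM>2\dim_{\F_p}\gr_jC$.
\end{thm}

\emph{Remark}. Since $\card M=\card A\cdot(\card L)^2$, only finitely many $M$ have to be examined. If no $m_j$ equals $1$, the criterion involves only $\m$ and the finite groups $L\subset C$. In general, condition (b) cannot be omitted (cf. sec.~2.3).

\begin{define}
A \emph{datum of type $\m$} consists of:

i) an $\m$-standard metric group $M$;

ii) an isotropic subgroup $L\subset M$ containing no nonzero direct summand of the abelian group $M$;

iii) for each $j$ with $m_j=1$, a pair $(\add,s_j)$ and an isometry $\iota_j:\gr_jM\to\ker s_j$.

\noindent An isomorphism of data is an isometry $\vp:M\to M'$ with $\vp(L)=L'$, together with isomorphisms $u_j:(\add,s_j)\to(\add,s_j')$ such that $u_j\iota_j=\iota_j'\gr_j\vp$.
\end{define}

By lem.~\ref{abstract}/(i), the last condition in (ii) says that the inclusion $L\to M$ is null.

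\begin{thm}\label{classification}
There is a canonical bijection between isomorphism classes of pairs $(G,f)$ with $G$ of type $\m$ and isomorphism classes of data of type $\m$. The metric group of a pair is $L^\perp/L$, and $G$ is split if and only if $L=0$.
\end{thm}

\subsection{Applications and examples.}

\begin{cor}\label{splitcase}
Let $G=\prod W_j^{m_j}$.

\emph{i)} The metric groups occurring on $G$ are exactly the $\m$-standard ones. In particular, $G$ and the abelian group $\ker f$ determine the metric group of $(G,f)$.

\emph{ii)} Suppose that no $m_j$ equals $1$. Then two pairs on $G$ are isomorphic if and only if their kernels are isomorphic as abelian groups. Every isometry between the kernels extends to an isomorphism of the pairs.
\end{cor}

\begin{cor}\label{degenerate}
Let $G$ be connected of exponent $p^n$, with $\dim p^{n-1}G\ge3$. A metric group $(A,q)$ is attached to a skew-symmetric biextension of $G\times G$, possibly degenerate, if and only if $p^nq=0$ and $[(A,q)]\in\{0,[\NN_1]\}$.
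\end{cor}

\emph{Examples}. 1) Let $p$ be odd. The metric group $(\Z/p^2,x^2/p^2)$ has a Lagrangian subgroup, so it occurs on a group isogenous to $W_2$. It occurs on no split group.

2) Let $K\subset k=\gr_2W_2(k)$ be a subgroup of order $p^2$. Lift a basis of $K$ to $W_2$, and let $C\cong(\Z/p^2)^2$ be the subgroup generated by the lifts. Put $L=pC$ and $G=W_2/L$. For $A=0$, thm.~\ref{main} forces $M=C\cong\NN_2$, and (a) holds for every such form on $C$. Condition (b) can be met exactly when $K$ is the kernel of some $c\tau-\tau^{-1}c$, i.e., when $K$ is an $\F_{p^2}$-line in $k$. So the answer depends on the position of $K$ in $k$, and not just on the abstract groups $L\subset C$.

3) For fixed $r\ge2$, the elements $\tau^r-\tau^{-r}+c\tau-\tau^{-1}c$ of $R$ all have isomorphic metric groups. The automorphisms $t\tau^i$ of $\add$ which preserve this family change $c$ only by Frobenius and by $(p^r+1)$-th roots of unity. So the family contains infinitely many isomorphism classes. By thm.~\ref{classification}, the hypothesis of cor.~\ref{splitcase}/(ii) is therefore necessary.

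\section{General Results}

In this section $G$ and $G'$ are split. We compare pairs on $G$ with pairs on its graded pieces. If $f$ is skew-symmetric on $G$, then so is each $f_j$, by \eqref{graded} and (P3).

\subsection{Lifting of pairs.}

\begin{lem}\label{halve}
Every skew-symmetric $s:G\to G^*$ has the form $w-w^*$. If $s$ is null, then $w$ can be chosen null.
\end{lem}

\begin{proof}
Write $s$ as a matrix with respect to a decomposition of $G$ into Witt vector groups. For the off-diagonal part of $w$, take the strictly upper triangular part of $s$. The diagonal entries of $s$ are skew-symmetric, so we are reduced to $G=W_n$. We use induction on $n$.

By (P1), $s_n=v-v^*$ for some $v$, and we take $v=0$ if $s$ is null. Lift $v$ to $w_1:G\to G^*$ by lem.~\ref{extend}, with $w_1=0$ if $v=0$. By \eqref{graded}, $s'=s-w_1+w_1^*$ is killed by $p^{n-1}$. It thus vanishes on the connected subgroup $p^{n-1}W_n$, and descends to $W_{n-1}$ by (P3). By induction $s'=w_2-w_2^*$, where $w_2$ is pulled back from $W_{n-1}$. Then $p^{n-1}w_2=0$, so $w_2$ is null. Take $w=w_1+w_2$.
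\end{proof}

\begin{prop}\label{pieces}
Let $G$ be split of type $\m$.

\emph{i)} Let $(G,f)$ be a pair with metric group $A$. Then $A$ is pure in $G$ and even \emph{(cf. Appendix B)}. Each $(\gr_jG,f_j)$ is a pair with metric group $\gr_jA$, and $A$ is $\m$-standard.

\emph{ii)} Given pairs $(\gr_jG,s_j)$, there is a pair $(G,f)$ with $f_j=s_j$ for all $j$.
\end{prop}

\begin{proof}
i) Since $G/A\cong G^*$ is split, $A$ is pure by lem.~\ref{split}. Hence $f_j$ is surjective with kernel $\gr_jA$. Let $x\in A[p^j]$. The homomorphism $i^*fi$ is killed by $p^j$, so (P2) gives $p^jq_f(x)=0$. Likewise, \eqref{graded} and (P2) give $q_{f_j}(\pi x)=p^{j-1}q_f(x)$. By Datta's theorem, $\gr_jA$ has class $m_j[\NN_1]$, and it vanishes if $m_j=0$. So $A$ is $\m$-standard by cor.~\ref{standard}, Appendix B.

ii) Write $s_j=v_j-v_j^*$ by lem.~\ref{halve}. Lift the family $(v_j)$ to $w:G\to G^*$ by lem.~\ref{extend}, and put $f=w-w^*$. The filtration of $G[p]$ by the subgroups $G[p]\cap p^iG$ has quotients $\gr_jG$, and on these $f$ has finite kernel. Hence $G[p]\cap\ker f$ is finite, and so is $\ker f$.
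\end{proof}

\subsection{Lifting of isomorphisms.}

Let $f$ be skew-symmetric and let $T:G^*\to G$ be a homomorphism. Since $f^*=-f$, one has
\begin{equation}\label{expand}
(1+Tf)^*\,f\,(1+Tf)=f+f^*\big(T^*-T+T^*fT\big)f.
\end{equation}
Note that $1+Tf$ is the identity on $\ker f$.

\begin{prop}\label{hensel}
Let $(G,f)$ and $(G',f')$ be pairs with metric groups $A$ and $A'$, and let $\vp:A\to A'$ be an isometry. Suppose that each $\gr_j\vp$ extends to an isomorphism $\gamma_j:(\gr_jG,f_j)\to(\gr_jG',f_j')$. Then $\vp$ extends to an isomorphism $(G,f)\to(G',f')$.
\end{prop}

\begin{proof}
By lem.~\ref{extend}, $\vp$ extends to a homomorphism $g:G\to G'$ with $\gr_jg=\gamma_j$. It is bijective by lem.~\ref{abstract}/(iv). Replacing $f'$ by $g^*f'g$, we may assume that $G=G'$, that $f$ and $f'$ have the same kernel $A$ and the same form on it, and that $f'-f$ is null. We need an automorphism of $G$ which is the identity on $A$ and pulls $f$ back to $f'$.

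By (P2), $q_{f'-f}$ vanishes on $A$. As $f$ identifies $G/A$ with $G^*$, (P3) gives
$$
f'-f=f^*sf
$$
for a skew-symmetric $s:G^*\to G$. The maps $\gr_jf$ and $\gr_jf^*$ are isogenies of connected groups, so $s$ is null. By lem.~\ref{halve}, we can write $s=w-w^*$ with $w$ null, and $f=b-b^*$.

Define null homomorphisms $T_i:G^*\to G$ by $T_0=0$ and $T_{i+1}=T_i^*bT_i-w$. For $i\geq1$,
$$
T_{i+1}-T_i=(T_i-T_{i-1})^*\,bT_i+T_{i-1}^*b\,(T_i-T_{i-1}).
$$
By induction, $T_{i+1}-T_i$ is a sum of composites with at least $i+1$ null factors. By lem.~\ref{abstract}/(ii), the sequence is eventually equal to a null homomorphism $T$, and $T^*bT-T=w$. Subtracting the dual equation gives $T^*-T+T^*fT=s$. By \eqref{expand}, $1+Tf$ pulls $f$ back to $f'$. It is invertible because $Tf$ is nilpotent.
\end{proof}

\section{The case of $\add^m$}

The metric group of a pair on $\add^m$ is a nondegenerate quadratic space over $\F_p$. By Datta's theorem, it is determined by its order and the parity of $m$.

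\subsection{Existence.}

For nonzero $h\in R$ and $r\ge1$, consider the pairs
$$
P(h)=\big(\add^2,\ (x_1,x_2)\mapsto(hx_2,-h^*x_1)\big),\qquad S_r=(\add,\ \tau^r-\tau^{-r}).
$$
Both homomorphisms have the form $w-w^*$.

\begin{lem}\label{models}
Let $m\ge1$. Every quadratic space over $\F_p$ of Witt class $m[\NN_1]$ occurs on $\add^m$. If $m\geq2$, the pair can be chosen to have some $P(h)$ as an orthogonal summand.
\end{lem}

\begin{proof}
Let the space have order $p^{2r}$. If $m$ is even, take $P(h)\oplus P(1)^{(m-2)/2}$ with $\card(\ker h)=p^r$. If $m$ is odd, then $r\ge1$, and we take $P(1)^{(m-1)/2}\oplus S_r$.
\end{proof}

\begin{lem}\label{finite}
If $m\ge2$, any two embeddings of a finite group $K$ in $\add^m$ differ by an automorphism of $\add^m$.
\end{lem}

\begin{proof}
Fix an embedding $\epsilon:K\to\add$. Given an embedding in $\add^m$, a linear change of coordinates makes its first coordinate injective on $K$. Since $\add$ is an injective object, a suitable automorphism $(x,y)\mapsto(x,y+u(x))$ of $\add\times\add^{m-1}$ turns the other coordinates into $(\epsilon,0,\dots,0)$. A second automorphism of the same kind, using the second coordinate, makes the first coordinate zero.
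\end{proof}

\subsection{Uniqueness.}

\begin{lem}\label{transitive}
Let $(U,f)=P(h)\oplus(\add^{m-2},f_0)$. The automorphisms of $(U,f)$ which are the identity on $\ker f$ act transitively on $U\setminus\ker f$.
\end{lem}

\begin{proof}
Write points of $U$ as $x=(x_1,x_2,z)$. Let $e:\add\to U$ be the inclusion of one of the first two coordinates, and let $v:\add\to\add^{m-2}\subset U$ be linear. Then $e^*fe$, $e^*fv$ and $v^*fe$ vanish. Choose $w\in R$ with $w-w^*=v^*fv$. We may add any scalar to $w$. Put
$$
T=ev^*+ve^*+ewe^*.
$$
Then $T-T^*=e(v^*fv)e^*=T^*fT$ and $(Tf)^3=0$. By \eqref{expand}, the Eichler transformation $g=1+Tf$ is an automorphism of $(U,f)$, and it is the identity on $\ker f$. Explicitly,
$$
g(x)=x+v(\xi)+e\big(v^*f(x)+w(\xi)\big),\qquad\xi=e^*f(x).
$$

Take for $e$ the first coordinate, so that $\xi=hx_2$. If $hx_2\ne0$, then by varying $v$ and the constant term of $w$ we can give $(x_1,z)$ any value while fixing $x_2$. Similarly, if $h^*x_1\neq0$, we can give $(x_2,z)$ any value while fixing $x_1$. Fix $t\in k$ with $ht\ne0$ and $h^*t\ne0$. It follows that every $x$ with $(hx_2,h^*x_1)\ne(0,0)$ can be moved to $(t,t,0)$.

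For the remaining points outside $\ker f$, one has $hx_2=0$ and $f_0(z)\ne0$. Choose $v$ with $v^*f_0(z)=t-x_1$, and take for $e$ the first coordinate. Then $g(x)=(t,x_2,z)$, a point of the kind already treated.
\end{proof}

The existence of isotropic subgroups in the next lemma is known (cf. \cite{Des2}, Appendix A). We include a proof by counting coefficients, as in Tsen's theorem.

\begin{lem}\label{line}
Let $(\add^m,f)$ be a pair with $m\ge2$. There is an embedding $e:\add\to\add^m$ with $e^*fe=0$.
\end{lem}

\begin{proof}
Let $D$ bound the exponents of $\tau$ in the matrix of $f$. Consider $u:\add\to\add^m$ with components $\sum_{i=0}^N\tau^ix_{l,i}$, where the $x_{l,i}\in k$ are $m(N+1)$ unknowns. By (P1), $u^*fu$ vanishes as soon as its coefficients of $\tau^t$ vanish for $1\le t\le N+D$. The coefficient of $\tau^t$ is a homogeneous polynomial of degree $1+p^t$ in the unknowns. For large $N$ there are more unknowns than equations, so there is a solution $u\ne0$. The image of $u$ is isomorphic to $\add$; let $e$ be its inclusion. The pullback of $e^*fe$ by an isogeny is zero, whence $e^*fe=0$.
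\end{proof}

\begin{prop}\label{vector}
Let $(U,f)$ and $(U',f')$ be pairs with $U\cong U'\cong\add^m$ and $m\ge2$. Every isometry $\vp:\ker f\to\ker f'$ extends to an isomorphism $(U,f)\to(U',f')$.
\end{prop}

\begin{proof}
Put $A=\ker f$, and let $B$ be the polarization of $q=q_f$. We use induction on $\card A$.

Suppose first that $A$ is anisotropic, so that $A=0$ or $A\cong\NN_1$. Let $e$ be as in lem.~\ref{line}. By (P2), $A\cap e(\add)$ is isotropic, hence zero. So $fe:\add\to U^*$ is injective, and therefore has a left inverse. Dualizing this inverse gives $e_1:\add\to U$ with $e_1^*fe=1$. Write $e_1^*fe_1=w-w^*$ and put $e_2=e_1-ew$. Then $e_2^*fe_2=0$ and $e_2^*fe=1$. So $\sigma=(e_2,e):\add^2\to U$ pulls $f$ back to $P(1)$. As $\sigma^*f\sigma$ is invertible, $U$ is the orthogonal sum of $P(1)$ and $\ker(\sigma^*f)$.

Repeating this, we write $(U,f)$ as a sum of copies of $P(1)$ and, if $m$ is odd, one pair $(\add,c\tau-\tau^{-1}c)$. The last pair becomes $S_1$ after scaling by $t$ with $ct^{p+1}=1$. The same applies to $(U',f')$. It remains to see that every isometry of the metric group $\NN_1=(\F_{p^2},\Nm)$ of $S_1$ (cf. \cite{Da}, Appendix A) extends to $S_1$. These isometries are $x\mapsto cx$ and $x\mapsto cx^p$ with $c^{p+1}=1$, and the same formulas define automorphisms of $S_1$.

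Suppose now that $A$ is not anisotropic. Choose $a,b\in A$ with $q(a)=q(b)=0$ and $B(a,b)=1/p$. Let $A_0=\langle a,b\rangle^\perp$, and put $a'=\vp(a)$, $b'=\vp(b)$. By (P3), $f$ descends along $\rho:U\to V=U/\langle a\rangle$ to a pair $(V,\bar f)$, and $\rho$ identifies $A_0$ with its metric group. The point $y=\rho(b)$ is not in $\ker\bar f$. Define $\rho'$, $V'$, $\bar f'$, $y'$ in the same way.

By induction, $\vp|_{A_0}$ extends to an isomorphism $\gamma:(V,\bar f)\to(V',\bar f')$. Again by induction, $(V',\bar f')$ is isomorphic to a pair as in lem.~\ref{models}. By lem.~\ref{transitive}, we may therefore assume that $\gamma(y)=y'$.

The kernel of $\rho^*:V^*\to U^*$ has order $p$. It is generated by $\bar f(y)$, since $\bar f(y)\neq0$ and $\rho^*\bar f(y)=f(b)=0$. The same holds for $\rho'$, and $\gamma^*$ sends $\bar f'(y')$ to $\bar f(y)$. Hence $\gamma^*$ induces an isomorphism $U'^*\to U^*$. Its dual $g:U\to U'$ satisfies $\rho'g=\gamma\rho$, so it is an isomorphism of pairs.

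Thus $g|_A$ is an isometry congruent to $\vp$ modulo $\langle a'\rangle$. Using the same letters $B$ and $q$ on $\ker f'$, the equality $B(ga,gb)=1/p$ forces $ga=a'$. Then $q(gb)=0$ forces $gb=b'$. Finally, for $z\in A_0$, the equality $B(gz,gb)=0$ forces $gz=\vp(z)$.
\end{proof}

\section{The General Case: Reductions}

Let $(G,f)$ be any pair. A \emph{cover} is an isogeny $\wt G\to G$ with $\wt G$ split. Let $L$ be its kernel, $\wt f$ the pullback of $f$, and $M=\ker\wt f$. By (P2) and (P3), $L$ is isotropic in $M$, the pair $(G,f)$ is recovered from $(\wt G,\wt f,L)$, and its metric group is $L^\perp/L$.

We call the cover \emph{minimal} if $L\to\wt G$ is null. Since $M$ is pure, this is the same as asking that $L\to M$ be null. A cover of least degree is minimal. Indeed, otherwise $L$ contains a nonzero pure subgroup $X$ of $\wt G$ by lem.~\ref{abstract}/(i), and $\wt G/X$ is a smaller cover by lem.~\ref{split}/(iii).

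\begin{prop}\label{minimal}
Let $(G_1,f_1,L_1)$ and $(G_2,f_2,L_2)$ come from two minimal covers of $(G,f)$. There is an isomorphism $(G_1,f_1)\to(G_2,f_2)$ carrying $L_1$ onto $L_2$.
\end{prop}

\begin{proof}
Choose an isogeny from a split group $G_3$ onto the neutral component of $G_1\times_GG_2$. Then $G_3$ is a cover of $G$; let $L_3$ be its kernel and $f_3$ the pullback of $f$. Write $M_i$ for the metric group of the pair on $G_i$, and $q$, $B$ for the forms of $M_3$. For $i=1,2$, let $X_i\subset L_3$ be the kernel of $G_3\to G_i$. Then $M_i=X_i^\perp/X_i$ and $L_i=L_3/X_i$. We shall construct the data needed for prop.~\ref{hensel}.

\emph{The graded pieces.} By lem.~\ref{split}/(iii), $X_i$ is pure, so $\gr_jG_i=\gr_jG_3/\gr_jX_i$. Let $K_j$ be the image of $\gr_jL_3$ in $\gr_jG_3$. It contains $\gr_jX_i$. It also maps to zero in $\gr_jG_i$, because $L_i\to G_i$ is null. Therefore
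$$
\gr_jX_1=K_j=\gr_jX_2.
$$
We get isomorphisms $\gamma_j:\gr_jG_1\to\gr_jG_2$ compatible with the projections from $\gr_jG_3$. They are isomorphisms of pairs, since both homomorphisms pull back to $\gr_jf_3$.

\emph{A common dual subgroup.} The group $X_1$ is a direct summand of $M_3$. Let $Y_0$ be the orthogonal of a complement, so that $B$ pairs $X_1$ and $Y_0$ perfectly. As $q$ is even, its restriction to $Y_0$ is the diagonal of a biadditive form (cf. Appendix B). Hence there is a homomorphism $t:Y_0\to X_1$ with $q(y)=B(y,ty)$. The subgroup $Y=\{y-ty:y\in Y_0\}$ is isotropic and is perfectly paired with $X_1$.

In other words, the map $M_3\to\Hom(Y,\dis)$ defined by $B$ is bijective on $X_1$. Since $X_1$ and $X_2$ have the same graded pieces inside those of $M_3$, lem.~\ref{abstract}/(iv) shows that it is bijective on $X_2$ too.

\emph{The isometry.} Put $Z_i=X_i^\perp\cap Y^\perp$. Then
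$$
M_3=X_i\oplus Y\oplus Z_i,\qquad X_i^\perp=X_i\oplus Z_i,\qquad Y^\perp=Y\oplus Z_i.
$$
So $Z_i$ maps isometrically onto both $M_i$ and $Y^\perp/Y$. This defines an isometry $\vp:M_1\to M_2$. Since $X_i\subset L_3\subset X_i^\perp$, one has $L_3=X_i\oplus(L_3\cap Z_i)$. The subgroup $L_3\cap Z_i=L_3\cap Y^\perp$ does not depend on $i$. Hence $\vp(L_1)=L_2$.

Finally, $\gr_jZ_i$ is the orthogonal complement of $K_j\oplus\gr_jY$ in $\gr_jM_3$, so it too is independent of $i$. The map $Z_1\to Z_2$ corresponding to $\vp$ changes each element by an element of $Y$, and $\gr_jY\cap\gr_jZ_i=0$. It therefore induces the identity on $\gr_jZ_1=\gr_jZ_2$. This says that $\gr_j\vp$ is the restriction of $\gamma_j$, and prop.~\ref{hensel} applies.
\end{proof}

\section{Completion of the Proofs}

We use the following construction several times. Let $\wt G$ be split of type $\m$, and let $M$ be $\m$-standard. Suppose given pairs $(\gr_j\wt G,s_j)$ and isometries $\iota_j:\gr_jM\to\ker s_j$. By prop.~\ref{pieces} and lem.~\ref{finitehensel} (Appendix B):

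\begin{enumerate}
\item[$(*)$] There are a pair $(\wt G,\wt f)$ and an isometry $\iota:M\to\ker\wt f$ such that $\wt f_j=s_j$ and $\gr_j\iota=\iota_j$ for all $j$.
\end{enumerate}

By lem.~\ref{models} and cor.~\ref{standard}, suitable $(s_j,\iota_j)$ always exist. So every $\m$-standard metric group occurs on $\wt G$. Together with prop.~\ref{pieces}/(i), this proves cor.~\ref{splitcase}/(i). Cor.~\ref{splitcase}/(ii) then follows from props.~\ref{hensel} and \ref{vector}.

\subsection{Proof of Theorem \ref{classification}.}

Given a pair $(G,f)$, choose a minimal cover, and take $M$ and $L$ as in sec.~5. For $m_j=1$, identify $\gr_j\wt G$ with $\add$, put $s_j=\wt f_j$, and let $\iota_j$ be the inclusion. By prop.~\ref{pieces} this is a datum of type $\m$. By prop.~\ref{minimal} its isomorphism class depends only on that of $(G,f)$.

Suppose that two pairs have isomorphic data, and let $\vp:M\to M'$ be the isometry. Each $\gr_j\vp$ extends to an isomorphism of the graded pairs: by hypothesis if $m_j=1$, and by prop.~\ref{vector} if $m_j\ge2$. By prop.~\ref{hensel}, $\vp$ extends to an isomorphism of the covers. It carries $L$ onto $L'$, so it induces an isomorphism of the given pairs.

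Conversely, given a datum, choose $(s_j,\iota_j)$ for $m_j\ge2$ by lem.~\ref{models}, and apply $(*)$. By (P3), $\wt f$ descends to $G=\wt G/\iota(L)$. The cover $\wt G\to G$ is minimal and yields the given datum.

The metric group was computed in sec.~5. If $L=0$, then $G=\wt G$ is split. If $G$ is split, it is its own minimal cover, so $L=0$.\qed

\subsection{Proof of Theorem \ref{main}.}

Suppose that $(A,q)$ is the metric group of $(G,f)$. Let $\wt f$ be the pullback of $f$ to $\wt G$, and put $M=\ker\wt f$. Then $M$ is $\m$-standard and (a) holds. It remains to embed $C$ in $M$ suitably.

As $M$ is pure, there is a retraction of abstract groups $\rho:\wt G(k)\to M$. The homomorphism $d:C\to\wt G$ given by $d(x)=x-\rho(x)$ vanishes on $L$. We claim that $d$ is null. If not, there are $j$ and $x\in C[p^j]$ such that $d(x)$ has nonzero class in $\gr_j\wt G$. By lem.~\ref{abstract}/(i), there is an abstract homomorphism $\chi:\wt G(k)\to\Z/p^j$ with $\chi d(x)=1$. Then $C=\langle x\rangle\oplus\ker(\chi d)$ and $L\subset\ker(\chi d)$. This contradicts the minimality of $C$.

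Let $\sigma:\wt G(k)\to C$ be a retraction. Then $\sigma\rho|_C=1-\sigma d$ is invertible. So $\rho$ embeds $C$ as a direct summand of $M$, and it is the identity on $L$. Since $d$ is null, the embedding $\gr_jC\to\gr_jM\subset\gr_j\wt G$ induced by $\rho$ is the original inclusion. Hence (b) holds with $s_j=\wt f_j$.

Conversely, let $M$ be as in the theorem. For every $j$, there are a pair $(\gr_j\wt G,s_j)$ and an isometry $\iota_j:\gr_jM\to\ker s_j$ which restricts to the inclusion $\gr_jC\subset\gr_j\wt G$. For $m_j=0$ this is trivial. For $m_j\ge2$ it follows from lem.~\ref{models} and lem.~\ref{finite}. For $m_j=1$, take $s_j$ from (b). The quadratic spaces $\ker s_j$ and $\gr_jM$ have the same order and the same Witt class, so they are isomorphic. Witt's extension theorem, which holds in every characteristic when the polarization is nondegenerate (cf. \cite{EKM}, Theorem 8.3), then gives $\iota_j$.

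Apply $(*)$. By lem.~\ref{extend} with $H=C$ and $\gamma_j=\mathrm{id}$, the map $\iota|_C$ extends to an automorphism $g$ of $\wt G$. Then $g^{-1}\iota$ is an isometry of $M$ onto $\ker(g^*\wt fg)$, and it is the identity on $C$, hence on $L$. By (a) and (P3), $g^*\wt fg$ descends to a pair on $\wt G/L=G$ with metric group $(A,q)$.

The last assertion of the theorem is prop.~\ref{zeros}, Appendix A.\qed

\subsection{Proof of Theorem \ref{isogeny}.}

If $G$ has type $\m$, then $p^nf=0$, so $p^nq=0$ by (P2). The condition on the Witt class is Datta's theorem.

Conversely, suppose that both conditions hold. Then $p^n$ kills the polarization of $q$, and hence kills $A$. Choose a surjection $F=(\Z/p^n)^r\to A$, with kernel $K$. Since $p^nq=0$, the pullback of $q$ to $F$ has the form $b(x,x)$ with $b$ biadditive (use the triangular formula of Appendix B). The map $x\mapsto(x,b(x,\cdot))$ embeds $F$, with this form, in
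$$
F\oplus\Hom(F,\dis)=\HH_n^r.
$$
There $K$ is isotropic and $F\subset K^\perp$. So $A=F/K$ embeds in $K^\perp/K$. Being nondegenerate, it splits off: $K^\perp/K=A\oplus A'$.

Let $M_0$ be $\m$-standard. Since $m_n>0$, so is $M=M_0\oplus\HH_n^r$. Thus $M$ occurs on the split group $\wt G$ of type $\m$, and its class is $d[\NN_1]=[A]$. As $A\oplus A'\oplus M_0$ is a subquotient of $M$, the group $A'\oplus M_0$ has class zero, i.e., it has a Lagrangian subgroup. The preimage $L$ of this subgroup in $M$ is isotropic, and $L^\perp/L\cong A$. By (P3), $A$ occurs on $\wt G/L$.\qed

\subsection{Proof of Corollary \ref{degenerate}.}

The conditions are necessary by (P2) and Datta's theorem. If they hold, thm.~\ref{isogeny} shows that $A$ occurs on a group $Q$ isogenous to $W_n$ or to $W_n\times W_1$. It suffices to embed $Q^*$ in $G^*$. Indeed, the dual map $G\to Q$ is then surjective with connected kernel, and we pull back using (P3).

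The hypothesis says that $m_n\ge3$. So there is a homomorphism $W_n^3\to G^*$ with finite kernel $K$. The neutral component of $Q^*[p]$ is a vector group of dimension at most $2$. It is injective, hence a direct factor with finite complement. So $Q^*[p]$ embeds in $\add^3\cong W_n^3[p]$ as a proper subgroup. After a general linear change of coordinates, its image meets $K$ only in $0$. Extend this embedding to $Q^*\to W_n^3$ by injectivity. The composite $Q^*\to G^*$ is injective on $Q^*[p]$, hence injective.\qed

\section*{Appendix A: Skew-symmetric polynomials with prescribed zeros}

\begin{prop}\label{zeros}
Let $K\subset k$ be a subgroup of order $p^d$, let $Q$ be a quadratic form on $K$ with values in $p^{-1}\Z/\Z$, and let $r>d$. There is a skew-symmetric $s\in R$ whose kernel has order $p^{2r}$ and contains $K$, and such that $q_s|_K=Q$.
\end{prop}

\begin{proof}
Let $h=\sum_{i=0}^dh_i\tau^i$ be the additive polynomial $\prod_{a\in K}(x-a)$, so that $h_0h_d\ne0$. The metric group of $P(h)$ is $\ker h^*\times K$. Both factors are isotropic by (P2), since $P(h)$ restricts to zero on each coordinate axis. They are therefore perfectly paired, and the quadratic form is the pairing itself. Every quadratic form on $K$ is the diagonal of a bilinear form. So there is a homomorphism $\beta:K\to\ker h^*$ such that the form of $P(h)$ takes the value $Q(x)$ at $(\beta x,x)$.

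Since the Moore matrix of a basis of $K$ is invertible, $\beta$ is the restriction of some $t=\sum_{i=0}^{d-1}t_i\tau^i$. Pull back $P(h)\oplus S_{r-d}$ along $x\mapsto(tx,x,hx)$. The result is
$$
s=t^*h-h^*t+h^*(\tau^{r-d}-\tau^{d-r})h.
$$
By (P2), $K\subset\ker s$ and $q_s|_K=Q$. The first two terms have exponents in $[-d,d]$, and the last has extreme exponents $\pm r$. Hence $\ker s$ has order $p^{2r}$.
\end{proof}

\section*{Appendix B: Even Metric Groups}

For metric groups, subquotients and the Witt group, we follow \cite{Da}, Appendix B, with forms taking values in $\dis$. What follows belongs to the classical theory of finite quadratic forms (cf. \cite{Wall}, \cite{Nik}). We give the proofs in the form we need.

Let $Q$ be a quadratic form on a finite abelian $p$-group $X$, with polarization $B$. Call $Q$ \emph{even} if $p^jQ(X[p^j])=0$ for all $j$. This is automatic for odd $p$. It is inherited by subgroups and orthogonal sums.

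If $Q$ is even, then $p^{j-1}Q$ induces a quadratic form on $\gr_jX$ with values in $p^{-1}\Z/\Z\cong\F_p$. This form is nondegenerate if $Q$ is, because $\gr_j$ commutes with Pontryagin duality. The groups $\HH_j$ and $\NN_j$ are even, and their only nonzero graded pieces are $\gr_j\HH_j=\HH_1$ and $\gr_j\NN_j=\NN_1$.

Let $(e_a)$ be a basis of $X$, i.e., the generators in a decomposition into cyclic groups. For even $Q$, the formulas
$$
b_Q(e_a,e_a)=Q(e_a),\qquad b_Q(e_a,e_c)=B(e_a,e_c)\ \ (a<c),\qquad b_Q(e_a,e_c)=0\ \ (a>c)
$$
define a biadditive form with $b_Q(x,x)=Q(x)$. If the forms induced by $Q$ on the graded pieces all vanish, then $p^{j-1}b_Q$ vanishes on $X[p^j]\times X[p^j]$ for all $j$, as one checks on the basis.

\begin{lem}\label{finitehensel}
Let $M$ and $M'$ be even metric groups. Every family of isometries $\gr_jM\to\gr_jM'$ is induced by an isometry $M\to M'$.
\end{lem}

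\begin{proof}
By lem.~\ref{abstract}, we may assume that $M$ and $M'$ are the same group, with forms $q$ and $q'$ which agree on the graded pieces, and that the given isometries are the identity. Let $B$ be the polarization of $q$, and let $\dagger$ denote the adjoint for $B$. Define $\beta,\delta\in\End(M)$ by
$$
b_q(x,y)=B(x,\beta y),\qquad b_{q'-q}(x,y)=B(x,\delta y).
$$
By the remarks above, $\delta$ is null, and adjoints of null endomorphisms are null. As in the proof of prop.~\ref{hensel}, the sequence $T_0=0$, $T_{i+1}=\delta-T_i^\dagger\beta T_i$ is eventually equal to a null endomorphism $T$. Then
$$
q(x+Tx)=q(x)+B\big(x,(T+T^\dagger\beta T)x\big)=q(x)+B(x,\delta x)=q'(x).
$$
The inverse of $1+T$ is the required isometry.
\end{proof}

\begin{cor}\label{standard}
A metric group $M$ is $\m$-standard if and only if it is even, each $\gr_jM$ has Witt class $m_j[\NN_1]$, and $\gr_jM=0$ whenever $m_j=0$.
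\end{cor}

\begin{proof}
A quadratic space over $\F_p$ of class $0$ or $[\NN_1]$ is isomorphic to $\HH_1^a$ or $\NN_1\oplus\HH_1^a$, respectively. Now apply lem.~\ref{finitehensel}.
\end{proof}

\end{document}
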